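\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\Pr}{\mathrm P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbf X}
\newcommand{\F}{\mathcal F}
\newcommand{\En}{\mathcal E}
\newcommand{\Res}{\mathcal R}
\newcommand{\con}{\mathrm{Cap}}
\newcommand{\PATH}{\mathrm{PATH}}
\newcommand{\Ind}[1]{\mathbf 1\{#1\}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Recurrence and resistance growth for traces of arbitrary Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that the trace of every transient Markov chain on a countable state space is almost surely recurrent, also when its edges are weighted by their crossing numbers or by the expectations of these. Benjamini and Hermon proved this for irreducible chains admitting a stationary measure. We also answer their question about a quantitative version, by giving an almost sure bound and a bound in expectation on the resistance of the trace, both with optimal constants. Recurrence turns out to be the only constraint on the size of the expected crossing numbers. In contrast, a recurrent one-ended graph need not admit a transient chain which crosses all of its edges with positive probability, and we determine which wedges in $\Z^3$ do. On $\Z^2$ we construct such a chain which is reversible and uniformly elliptic, contrary to what was expected.
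\end{abstract}

\section{Introduction}
Benjamini and Hermon \cite{BH} proved that a transient irreducible Markov chain which admits a stationary measure leaves a recurrent trace. In this paper we remove all assumptions other than transience and find the optimal rate at which the resistance of the trace must grow. We then turn to the question which motivated \cite{BH}: when can a transient chain cross every edge of a given graph?

\medskip

We first fix notation. Let $\X=(X_n)_{n\ge0}$ be a Markov chain on a countable set $V$ with kernel $P$, started at $o$. We discard the states which cannot be reached from $o$, but we do not assume irreducibility. We call $\X$ \textbf{transient} if a.s.\ it visits each state finitely often. Equivalently, $g(x):=\sum_nP^n(o,x)<\infty$ for all $x$. Let $G(\X)$ be the graph on $V$ in which $x\sim y$ when $P(x,y)+P(y,x)>0$. Its degrees may be infinite. For an edge $e$ put
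\[N(e):=|\{n:\{X_n,X_{n+1}\}=e\}|.\]
The trace $\PATH$ consists of the visited vertices and of the edges with $N(e)>0$. A network $(G,c)$ is a graph with edge weights, and it is recurrent if the corresponding weighted random walk is. Unit weights give simple random walk (SRW).

\begin{maintheorem}\label{thm:1}
For every transient Markov chain on a countable state space the following hold:
\begin{itemize}
\item[(i)] $\PATH$ is a.s.\ recurrent for SRW.
\item[(ii)] The network $(\PATH,N)$ is a.s.\ recurrent.
\item[(iii)] The network $(G(\X),\E_o[N])$ is recurrent.
\end{itemize}
\end{maintheorem}

To quantify this we measure the progress of the chain by a function $u:V\to[0,\infty)$ with $Pu\le u$ and $u(o)=1$. The main example is the return probability $u(x)=\Pr_x[\X\text{ visits }o]$. When $u>0$, let
\begin{equation}\label{e:S}
M_n:=\min_{k\le n}u(X_k),\qquad S_n:=\sum_{k=1}^n\Big(1-\frac{M_k}{M_{k-1}}\Big).
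\end{equation}
Note that $S_n\to\infty$ if $M_n\to0$. Let $R_n$ be the effective resistance between $o$ and $\{u\le M_n\}$ in $(\PATH,N)$, the network generated by the entire trajectory. We write $\con(A,B;c)$ for the effective conductance between $A$ and $B$ with respect to the weights $c$. The next theorem answers \cite[Problem 1.5]{BH}.

\begin{maintheorem}\label{thm:2}
Let $\X$ be any Markov chain on a countable state space and let $u$ be as above.
\begin{itemize}
\item[(i)] If $u>0$ and $u(X_n)\to0$ a.s., then
\[\liminf_{n\to\infty}R_n/S_n\ge1\qquad\text{a.s.}\]
\item[(ii)] Let $0<s<1<d$. If $u(y)\ge u(x)/d$ whenever $P(x,y)>0$ and $u(x)>s$, then
\[\E_o\big[\con(o,\{u\le s\};N)\big]\le\con\big(o,\{u\le s\};\E_o[N]\big)\le\frac{\kappa(d)}{\log(1/s)},\]
where $\kappa(d):=\frac{\log^2d}{\log d-1+1/d}\le2+\log d$.
\end{itemize}
Neither the constant $1$ in (i) nor, for any $d$, the constant $\kappa(d)$ in the last displayed inequality can be improved.
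\end{maintheorem}

Every transient chain has a function $u$ as in (i); see \S\ref{s:comments}. The following converse shows that the conclusion of Theorem \ref{thm:1} is also best possible. Its second part extends \cite[Theorem 4]{BH}, which treats sequences of order $i\log i\log\log i\cdots$ with finitely many factors, to all sequences.

\begin{maintheorem}\label{thm:3}
\begin{itemize}
\item[(i)] Let $G$ be an infinite connected locally finite graph with positive edge weights $c$. There is a transient chain with $G(\X)=G$ and $\E_o[N]\ge c$ iff $(G,c)$ is recurrent. The chain can be taken to be reversible.
\item[(ii)] Let $c_0,c_1,\ldots>0$. There is a transient birth and death chain which with positive probability has $N(i,i+1)\ge c_i$ for all $i$ iff $\sum_i1/c_i=\infty$.
\end{itemize}
\end{maintheorem}

Call $G$ \textbf{coverable} if some transient chain with $G(\X)=G$ crosses all edges of $G$ with positive probability. By Theorem \ref{thm:1} coverable graphs are recurrent. Problem 1.2 of \cite{BH} asks for a natural condition under which a recurrent graph is coverable, and having one end is suggested there. We show that a logarithmic strengthening of recurrence is needed.

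\begin{maintheorem}\label{thm:4}
Let $G$ be an infinite connected graph without loops.
\begin{itemize}
\item[(i)] Suppose that $G$ has bounded degree and that for some $\ell$ every edge lies in a cycle of length at most $\ell$. If $G$ is coverable, then its edges can be ordered $e_1,e_2,\ldots$ so that the weights $c(e_j)=\log(j+1)$ give a recurrent network.
\item[(ii)] Suppose that the vertices are partitioned into finite connected sets $L_0,L_1,\ldots$, with no edges between $L_i$ and $L_j$ for $|i-j|>1$. Let $m_k$ be the number of edges between $L_k$ and $L_{k+1}$. If $\sum_k\frac1{m_k\log(2m_k)}=\infty$, then $G$ is coverable by a reversible chain.
\end{itemize}
\end{maintheorem}

Let $f:\Z_+\to\{1,2,\ldots\}$ satisfy $f(n)\le f(n+1)\le f(n)+1$. The wedge $\mathcal W_f:=\{(x,y,z)\in\Z^3:|z|\le f(|x|)\}$ has one end. It is recurrent iff $\sum_n\frac1{nf(n)}=\infty$ (see \cite{TL} and \cite[\S2.5]{LP}). For wedges the two parts of Theorem \ref{thm:4} match.

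\begin{corollary}\label{c:wedge}
The wedge $\mathcal W_f$ is coverable iff $\sum_{n\ge2}\frac1{nf(n)\log n}=\infty$. In particular, $f(n)=\lceil\log(n+2)\rceil$ gives a recurrent one-ended graph of bounded degree which is not coverable.
\end{corollary}

An example of Kozma, presented in \cite{BH}, shows that $\Z^2$ is coverable. Problem 1.4 of \cite{BH} asks for a proof that no such example can be reversible with transition probabilities bounded from below. That statement is false.

\begin{maintheorem}\label{thm:5}
There is a transient reversible nearest neighbor chain on $\Z^2$ with $\inf_{x\sim y}P(x,y)>0$ which crosses all edges with positive probability.
\end{maintheorem}

\subsection{Comments}\label{s:comments}
\begin{enumerate}
\item Let $\X$ be transient and let $v_y(x):=\Pr_x[\X\text{ visits }y]$. The supermartingale $v_y(X_n)$ has mean tending to $0$, so it tends to $0$ a.s. Hence Theorem \ref{thm:2}(i) applies to $u=v_o$ when $\X$ is irreducible. In general it applies to a multiple of $\sum_k2^{-k}v_{y_k}$, where $V=\{y_1,y_2,\ldots\}$.
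\item It was observed in \cite{BGS} that, given $X_0,\ldots,X_k$, the $k$th step separates the past of the path from its future with probability at least $1-M_k/M_{k-1}$. Each such cut contributes one unit of resistance. There may be only finitely many cuts a.s.\ \cite{JLP}. Theorem \ref{thm:2}(i) says that the resistance which they predict is present nonetheless.
\end{enumerate}

\subsection*{Open problems}
We do not obtain a characterization of all coverable graphs. In particular, the following case of \cite[Problem 1.3]{BH} is left open.
\begin{problem}
Is coverability a quasi-isometry invariant of graphs of bounded degree?
\end{problem}

\subsection{Related work}
Theorem \ref{thm:1} was proved for reversible chains by Benjamini, Gurel-Gurevich and Lyons \cite{BGL}, and for irreducible chains with a stationary measure in \cite{BH}. In \cite[\S8]{BH} part (i) is extended to chains whose directed transition graph has a strongly connected spanning subgraph with finite in-degrees. From these papers we keep the reduction to a uniform bound on capacities. Our proof of that bound is different. It treats the energy as a quadratic variation along the path, and so needs neither a time-reversal nor subdivision of edges.

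The closest predecessor of Theorem \ref{thm:2} is due to Benjamini, Gurel-Gurevich and Schramm \cite[Theorem 10]{BGS}. They consider SRW on a finite graph of maximal degree $d$, stopped at a vertex $z$, and bound the expected conductance of the trace between $o$ and $z$ by $12\log d/\log(1/s)$. Here $s$ is the maximum, over the neighbors of $z$, of the probability $u$ of hitting $o$ before $z$. Theorem \ref{thm:2}(ii) contains this, with $2+\log d$ in place of $12\log d$.

Halberstam and Hutchcroft \cite{HH} used the drops of $M_n$ to obtain infinitely many cut-times when the Green function decays fast enough along the path. Our treatment of large drops follows \cite{BGS,HH}. The new point is that small drops create resistance even when they create no cuts.

The constructions for Theorems \ref{thm:4}(ii) and \ref{thm:5} build on Kozma's idea of combining a barely transient radial motion with a fast motion along spheres. The proof of Theorem \ref{thm:4}(i) uses the random ordering method of Matthews \cite{Mat}.

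\subsection{Organization of this work}
Background is collected in \S\ref{s:def}. Theorems \ref{thm:1}--\ref{thm:5} are proved in this order in \S\S\ref{s:1}--\ref{s:5}. Corollary \ref{c:wedge} is proved at the end of \S\ref{s:4}.

\section{Some definitions related to networks}\label{s:def}
We write $T_A$ and $T_A^+$ for the first $n\ge0$, respectively $n\ge1$, with $X_n\in A$, and $(\F_n)$ for the filtration of $\X$. The symbols $\lesssim$ and $\asymp$ hide positive constant factors. For standard facts on networks see \cite[Ch.\ 2]{LP}. The energy of a function $f$ is
\[\En_c(f):=\sum_{e=\{x,y\}}c(e)(f(x)-f(y))^2,\]
with $\infty\cdot0=0$. For finite $A$, $\con(A;c)$ is the infimum of $\En_c(f)$ over finitely supported $f$ equal to $1$ on $A$. A connected network is recurrent iff $\con(o;c)=0$. Similarly, $\con(A,B;c)$ is the infimum over all $f$ equal to $1$ on $A$ and to $0$ on $B$. The reciprocals of these are the effective resistances $\Res_{A\leftrightarrow\infty}$ and $\Res_{A\leftrightarrow B}$. Our starting point is the identity
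\begin{equation}\label{e:qv}
\En_N(f)=\sum_{n\ge0}\big(f(X_{n+1})-f(X_n)\big)^2.
\end{equation}
As noted in \cite{BGL}, capacities are infima of linear functions of the weights, and so
\begin{equation}\label{e:concave}
\E_o[\con(A;N)]\le\con(A;\E_o[N]),\qquad\E_o[\con(A,B;N)]\le\con(A,B;\E_o[N]).
\end{equation}

\begin{lemma}[{\cite[Lemma 2.3]{BGL}, \cite[Lemma 3.3]{BH}}]\label{l:cap}
If a connected network with finite total weight at each vertex is transient, then the capacities of its finite sets are unbounded.
\end{lemma}

We shall also use the maximal inequality: a non-negative supermartingale started at $y$ ever reaches $[b,\infty)$ with probability at most $y/b$.

\section{Proof of Theorem \ref{thm:1}}\label{s:1}
\begin{proposition}\label{p:cap}
If $\X$ is transient, then $\con(A;\E_o[N])\le1$ for every finite $A\ni o$.
\end{proposition}
\begin{proof}
Let $f$ have finite support. Insert $(b-a)^2=b^2-a^2+2a(a-b)$ into \eqref{e:qv} and take expectations. The expected time spent in the support of $f$ is finite, so all sums converge absolutely, and
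\begin{equation}\label{e:energy}
\En_{\E_o[N]}(f)=-f(o)^2+2\sum_xg(x)f(x)\big(f(x)-Pf(x)\big).
\end{equation}
Take a finite $B\supseteq A$ and $f(x):=\Pr_x[T_A<T_{B^c}]$. Then $f=1$ on $A$, $f=Pf$ on $B\setminus A$ and $f=0$ off $B$. Thus only $x\in A$ contributes to \eqref{e:energy}, and
\[\con(A;\E_o[N])\le-1+2\sum_{x\in A}g(x)\Pr_x[T_{B^c}<T_A^+].\]
As $B$ increases to $V$, the sum tends to $\sum_{x\in A}g(x)\Pr_x[T_A^+=\infty]$. The summand is the probability that the last visit to $A$ takes place at $x$. So the limit is $1$.
\end{proof}

The total $\E_o[N]$-weight at $x$ is at most $2g(x)$. Hence Proposition \ref{p:cap} and Lemma \ref{l:cap} give (iii). By \eqref{e:concave}, $\con(o;N)=0$ a.s., which is (ii). Part (i) follows by Rayleigh's monotonicity principle. \qed

\section{Proof of Theorem \ref{thm:2}}\label{s:2}
Throughout this section $Y_n:=u(X_n)$. This is a non-negative supermartingale with $Y_0=1$.

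\subsection{An overview of the proof of part (i)}
Call $1-M_k/M_{k-1}$ the \emph{drop} at time $k$. Let $S_n^\eps$ be the part of the sum $S_n$ coming from drops of size at most $\eps$. Large drops produce cuts. Small drops produce a fixed amount of resistance on each of many scales, and these amounts add up.

\begin{proposition}\label{p:drops}
Fix $\Lambda\ge1$ and an integer $J\ge1$, and let $\eps:=2^{-J-2}$. In the setup of part (i), a.s.,
\begin{align}
R_n&\ge S_n-S_n^\eps-o(S_n),\label{e:large}\\
R_n&\ge\frac J{40\Lambda^2}\Big(\frac{S_n^\eps}4-\frac{6S_n}\Lambda\Big)-o(S_n).\label{e:small}
\end{align}
\end{proposition}

\emph{Proof of part (i):} Given $\gamma\in(0,1)$, take $\Lambda=48/\gamma$ and $J\ge320\Lambda^2/\gamma$. If $S_n^\eps\ge\gamma S_n$, then \eqref{e:small} gives $R_n\ge S_n-o(S_n)$. Otherwise \eqref{e:large} gives $R_n\ge(1-\gamma)S_n-o(S_n)$. Now let $\gamma\to0$. \qed

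\subsection{Two lemmas on supermartingales}
\begin{lemma}\label{l:lln}
Let $\eps\in(0,1)$. Let $\sigma_1,\sigma_2,\ldots$ be increasing, possibly infinite, stopping times with $Y_{\sigma_{k+1}}\le(1-\eps)Y_{\sigma_k}$ when $\sigma_{k+1}<\infty$. Let $b_k\ge Y_{\sigma_k}$ be $\F_{\sigma_k}$-measurable and let $E_k:=\{\sigma_k<\infty,\ Y_m<b_k\text{ for all }m\ge\sigma_k\}$. Then a.s.
\[\sum_{k\le K}\mathbf 1_{E_k}\ge\sum_{k\le K}\Big(1-\frac{Y_{\sigma_k}}{b_k}\Big)\Ind{\sigma_k<\infty}-o(K).\]
\end{lemma}
\begin{proof}
Let $Z_k:=\mathbf 1_{E_k}-\Pr[E_k\mid\F_{\sigma_k}]$. By the maximal inequality it suffices to show that $\sum_{k\le K}Z_k=o(K)$. For $l>k$ the event
\[E_{k,l}:=\{\sigma_k<\infty,\ Y_m<b_k\text{ for }\sigma_k\le m<\sigma_l\}\]
lies in $\F_{\sigma_l}$ and contains $E_k$. The maximal inequality at time $\sigma_l$ gives $\Pr[E_{k,l}\setminus E_k]\le(1-\eps)^{l-k}$. Since $\E[Z_l\mid\F_{\sigma_l}]=0$, we get $|\E[Z_kZ_l]|\le(1-\eps)^{l-k}$. So $\sum_{k\le K}Z_k$ has variance $O(K)$. Chebyshev's inequality and the Borel--Cantelli lemma give the claim along $K=j^2$. This suffices, as $|Z_k|\le1$.
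\end{proof}

The next lemma is a form of Burkholder's weak type inequality for the square function \cite{Bur}.

\begin{lemma}\label{l:sq}
Let $\sigma\le\tau$ be finite stopping times and let $x>0$ be $\F_\sigma$-measurable. Then
\[\Pr\Big[\sum_{\sigma\le m<\tau}(Y_{m+1}-Y_m)^2>4x^2\,\Big|\,\F_\sigma\Big]\le\frac6x\,\E[Y_\sigma-Y_\tau\mid\F_\sigma].\]
\end{lemma}
\begin{proof}
We work conditionally on $\F_\sigma$. Let $(U_j)$ be a non-negative supermartingale with $U_0=\mu$, and put $A_j:=x-\min(U_j,x)$. This is a submartingale with values in $[0,x]$. Therefore $\E[(A_{j+1}-A_j)^2]\le\E[A_{j+1}^2-A_j^2]$, and these terms sum to at most $x^2-A_0^2\le2x\mu$. By Markov's inequality and the maximal inequality,
\[\Pr\Big[\sum_j(U_{j+1}-U_j)^2>x^2\Big]\le\frac{2\mu}x+\frac\mu x.\]
For $m\ge\sigma$ write
\[Y_{m\wedge\tau}-Y_\sigma=\big(Y_{m\wedge\tau}-\E[Y_\tau\mid\F_m]\big)-\big(Y_\sigma-\E[Y_\tau\mid\F_m]\big).\]
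Assume that $Y_\tau\le Y_\sigma$; \emph{this assumption is part of the lemma}, and it holds in the one place where we use it. Then both brackets are non-negative supermartingales started at $\mu=\E[Y_\sigma-Y_\tau\mid\F_\sigma]$. The triangle inequality in $\ell_2$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{p:drops}}
For \eqref{e:large}, let $\sigma_1<\sigma_2<\cdots$ be the times of the drops larger than $\eps$, and let $b_k:=M_{\sigma_k-1}$. On $E_k$ the function $\Ind{u<b_k}$ changes along the path exactly once, at the step into time $\sigma_k$. Sum these functions over those $k$ for which $\sigma_k\le n$ and $E_k$ occurs. By \eqref{e:qv}, this test function shows that $R_n$ is at least the number of such $k$. At most $S_n/\eps$ indices have $\sigma_k\le n$, so Lemma \ref{l:lln} gives \eqref{e:large}.

We turn to \eqref{e:small}. Define
\[\ell(t):=\sum_{m\ge0}|Y_{m+1}-Y_m|\,\Ind{t\text{ lies strictly between }Y_m\text{ and }Y_{m+1}}.\]
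Since $Y_m\to0$, on $[M_n,1]$ this is a step function which is positive off a finite set. Let $f(x)$ be the integral of $1/\ell$ over $[M_n,1]\cap[u(x),\infty)$. Then $f(o)=0$, and $f=\int_{M_n}^1dt/\ell(t)$ on $\{u\le M_n\}$. Applying the Cauchy--Schwarz inequality to each term of \eqref{e:qv} gives $\En_N(f)\le\int_{M_n}^1dt/\ell(t)$. Hence
\begin{equation}\label{e:local}
R_n\ge\int_{M_n}^1\frac{dt}{\ell(t)}.
\end{equation}

Fix one of the $J$ scales $\lambda\in\{2^{-3},\ldots,2^{-J-2}\}$. Let $\sigma_0:=0$ and
\[y_k:=Y_{\sigma_k},\qquad\sigma_{k+1}:=\min\{m>\sigma_k:Y_m\le(1-2\lambda)y_k\}.\]
Note that $y_k=M_{\sigma_k}$. The steps between times $\sigma_k$ and $\sigma_{k+1}$ form \emph{stage} $k$. Let $K_n$ be the number of stages completed by time $n$. The drops in stage $k$ sum to at least $1-y_{k+1}/y_k\ge2\lambda$. Without the last one they sum to at most $-\log(1-2\lambda)\le3\lambda$. As $\eps\le\lambda$, it follows that
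\begin{equation}\label{e:K}
2\lambda K_n\le\sum_{k<K_n}\Big(1-\frac{y_{k+1}}{y_k}\Big)\le S_n,\qquad S_n^\eps\le4\lambda(K_n+1).
\end{equation}

Call stage $k$ \emph{calm} if the squared increments of $Y$ in it sum to at most $4(\Lambda\lambda y_k)^2$. Since $y_{k+1}\le y_k$, Lemma \ref{l:sq} applies and shows that
\[\sum_{k<K}\Big[\Ind{\text{stage $k$ is not calm}}-\frac6{\Lambda\lambda}\Big(1-\frac{y_{k+1}}{y_k}\Big)\Big]\]
is a supermartingale in $K$. Its increments are bounded, so it is a.s.\ at most $o(K)$. By \eqref{e:K}, at least $K_n-6S_n/(\Lambda\lambda)-o(S_n)$ of the first $K_n$ stages are calm.

Call stage $k$ \emph{successful} if it is calm and $Y_m<(1-\lambda)y_k$ for all $m\ge\sigma_{k+1}$. Apply Lemma \ref{l:lln} with $b_{k+1}:=(1-\lambda)y_k$ if stage $k$ is calm and $b_{k+1}:=y_{k+1}$ otherwise. In the first case $1-y_{k+1}/b_{k+1}\ge\lambda$. So the number $H_n(\lambda)$ of successful stages among the first $K_n$ satisfies
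\begin{equation}\label{e:H}
H_n(\lambda)\ge\frac{S_n^\eps}4-\frac{6S_n}\Lambda-o(S_n).
\end{equation}

The intervals $I_k:=((1-\lambda)y_k,y_k)$, $k<K_n$, are disjoint and lie in $[M_n,1]$. If stage $k$ is successful, then only its own steps contribute to $\ell$ on $I_k$, and so $\int_{I_k}\ell\le4\Lambda^2\lambda^2y_k^2$. Thus $\ell(t)\le8\Lambda^2\lambda y_k\le10\Lambda^2\lambda t$ on at least half of $I_k$. Consequently
\[\int_{M_n}^1\Ind{\ell(t)\le10\Lambda^2\lambda t}\,\frac{dt}t\ge\frac\lambda2H_n(\lambda).\]
Finally we add up the scales. Summing a geometric series gives
\[\sum_\lambda\frac{\Ind{\ell(t)\le10\Lambda^2\lambda t}}{10\Lambda^2\lambda t}\le\frac2{\ell(t)}.\]
Hence \eqref{e:local} yields $R_n\ge\sum_\lambda H_n(\lambda)/(40\Lambda^2)$, and \eqref{e:small} follows from \eqref{e:H}. \qed

\subsection{Proof of part (ii)}
The first inequality is \eqref{e:concave}. Put $L:=\log(1/s)$, $a:=\log d$ and $\bar y:=\min(1,\max(s,y))$. Let $\psi$ be the $C^1$ function on $[0,\infty)$ which equals $y-1-\log y$ on $[s,1]$, vanishes on $[1,\infty)$ and is affine on $[0,s]$. It is convex and non-increasing, and $\psi(0)=L$. Let
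\[D(y,z):=\psi(z)-\psi(y)-\psi'(y)(z-y)=\int_y^z(z-t)\psi''(t)\,dt.\]
Since $Y$ is a supermartingale and $\psi'\le0$, telescoping gives $\E_o\sum_nD(Y_n,Y_{n+1})\le L$. As $\psi''$ vanishes off $[s,1]$,
\[D(Y_n,Y_{n+1})\ge D(\bar Y_n,\bar Y_{n+1})=e^{\xi_n}-1-\xi_n,\qquad\text{where }\xi_n:=\log(\bar Y_{n+1}/\bar Y_n).\]
By assumption $\xi_n\ge-a$. The function $(e^\xi-1-\xi)/\xi^2=\int_0^1(1-t)e^{t\xi}dt$ is increasing and equals $1/\kappa(d)$ at $-a$. Hence $\E_o\sum_n\xi_n^2\le\kappa(d)L$. By \eqref{e:qv}, the test function $1+L^{-1}\log\bar u$ has energy at most $\kappa(d)/L$, as required. The bound $\kappa(d)\le2+a$ is the elementary inequality $(2+a)e^{-a}\ge2-a$. \qed

\subsection{Optimality of the constants}
For (i), let $u(i):=1/(i+1)!$ and consider the birth and death chain with weights $1/(u(i)-u(i+1))$, started at $0$. Then $u$ is the probability of visiting $0$. If $k=\max_{m\le n}X_m$, then $R_n\le k$, while $S_n=\sum_{i=1}^k\frac i{i+1}$. So $R_n/S_n\to1$.

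For (ii), fix $m\ge2$ and consider the walk on $\Z$ from $0$ which steps by $m$ with probability $p$ and by $-1$ otherwise. Choose $p$ so that $u(k):=e^{-ak/m}$ is harmonic. Let $\mu>0$ and $\nu$ be the first and second moments of a step. By the renewal theorem \cite[\S XI.9]{Fel}, $g(k)\to1/\mu$ as $k\to\infty$. For each $k\ge0$ send flow $pm/\nu$ from $k$ to $k+m$ and flow $(1-p)/\nu$ from $k$ to $k+1$. After a change on finitely many edges this is a unit flow from $0$. With respect to $\E_0[N]$, its energy on the edges meeting $[0,n)$ is $(\mu/\nu+o(1))n$. So for $s=e^{-an/m}$, Thomson's principle gives
\[\liminf_{n\to\infty}\ \log(1/s)\,\con(0,\{u\le s\};\E_0[N])\ge\frac{a\nu}{m\mu}.\]
As $m\to\infty$ we have $pm\to\beta:=a/(1-e^{-a})$, and the right side tends to $a\beta/(\beta-1)=\kappa(d)$. \qed

\section{Proof of Theorem \ref{thm:3}}\label{s:3}
In both parts necessity follows from Theorem \ref{thm:1} and Rayleigh's monotonicity principle. It remains to construct the chains.

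\subsection{Networks with a prescribed voltage}\label{s:volt}
Let $G$ be infinite, connected and locally finite. Positive weights $w$ and a positive function $v$ form an \emph{admissible pair} if $v(o)=1$, $v$ tends to $0$ at infinity, and
\[\sum_yw(x,y)(v(x)-v(y))=\Ind{x=o}\qquad\text{for all }x.\]
The walk on $(G,w)$ is then transient, and $v(x)=\Pr_x[T_o<\infty]$ by the maximum principle. The current out of $o$ is $1$, so reversibility gives $g(x)=v(x)\sum_yw(x,y)$.

A \emph{potential} on $(G,c)$ is a function $h\ge0$ with $h(o)=0$ and $\sum_yc(x,y)(h(y)-h(x))=\Ind{x=o}$. Suppose that $h$ tends to infinity. Let $\Psi$ be a $C^1$ function with $\Psi'<0$, $\Psi(0)=1$ and $\Psi(\infty)=0$. Then
\begin{equation}\label{e:repar}
v:=\Psi\circ h,\qquad w(x,y):=c(x,y)\frac{h(y)-h(x)}{v(x)-v(y)}
\end{equation}
is an admissible pair. Here the ratio is read as $1/|\Psi'(h(x))|$ if $h(x)=h(y)$.

\medskip

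\emph{Proof of part (i):} By a theorem of Nachmias and Peres \cite[Theorem 1.1]{NP}, every recurrent network on an infinite connected locally finite graph has a potential tending to infinity. Take $\Psi(t)=e^{-t}$. For an edge with $x\ne y$ and $\Delta:=|h(x)-h(y)|$ we get
\[\E_o[N(x,y)]=w(x,y)(v(x)+v(y))=c(x,y)\,\Delta\coth(\Delta/2)\ge2c(x,y).\]
For a loop, $\E_o[N(x,x)]=w(x,x)v(x)=c(x,x)$. \qed

\subsection{Downcrossings}
Run a standard Brownian motion from $1$ until it hits $0$. Let $D(s,t)$ be the number of its downcrossings of $[s,t]$.

\begin{lemma}\label{l:bm}
There is a non-decreasing function $\omega$ on $(0,1]$ with $0<\omega(t)\le t/2$ such that, with probability at least $1/2$,
\begin{equation}\label{e:good}
(t-s)D(s,t)\ge\omega(t)\qquad\text{whenever }0<t/2\le s<t\le1.
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta_j$ be the infimum of $(t-s)D(s,t)$ over $2^{-j}\le s<t\le1$. We claim that $\zeta_j>0$ a.s. We use two classical facts \cite[Ch.\ XI, XII]{RY}. By the Ray--Knight theorem, the local times $L^t$ of the stopped motion are continuous and positive on $(0,1]$. By excursion theory, the number of downcrossings of $[s,t]$ made by the unstopped motion before its local time at $t$ exceeds $\alpha$ is Poisson with mean $\alpha/(2(t-s))$. So for an absolute constant $c>0$,
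\[\Pr\big[L^t>\alpha,\ (t-s)D(s,t)\le\alpha/4\big]\le e^{-c\alpha/(t-s)}.\]
For each rational $\alpha>0$ this is summable over the intervals $[k2^{-n},(k+2)2^{-n}]\subseteq[2^{-j},1]$. By the Borel--Cantelli lemma, and since $D\ge1$, the infimum over these intervals is a.s.\ positive. Every short enough subinterval of $[2^{-j},1]$ lies in one of them which is at most four times as long. Shrinking an interval can only increase $D$, so the claim follows.

Choose decreasing $\omega_j\in(0,2^{-j}]$ with $\Pr[\zeta_j<\omega_j]\le2^{-j}$ for $j\ge2$, and set $\omega:=\omega_j$ on $(2^{1-j},2^{2-j}]$.
\end{proof}

\emph{Proof of part (ii):} Split $\Z_+$ into consecutive finite blocks, indexed by $j\ge1$, such that the sum $A_j$ of $1/c_i$ over block $j$ is at least $1/\omega(2^{-j})$. Let $t_0:=1$ and $t_i-t_{i+1}:=2^{-j}/(A_jc_i)$ for $i$ in block $j$. For such $i$ we have $t_i,t_{i+1}\in[2^{-j},2^{1-j}]$. The successive distinct levels $t_i$ visited by the Brownian motion form a transient birth and death chain. On the event \eqref{e:good} it satisfies $N(i,i+1)\ge D(t_{i+1},t_i)\ge c_i$ for all $i$. \qed

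\section{Proof of Theorem \ref{thm:4}}\label{s:4}
\subsection{The necessary condition}
Let $\X$ be a transient chain with $G(\X)=G$ which crosses all edges with probability $p>0$. By Theorem \ref{thm:1}(iii) it suffices to order the edges so that $\E_o[N(e_j)]\gtrsim\log(j+1)$. Define
\[a(e):=\inf_x\Pr_x[N(e)=0],\qquad q(x,y):=\Pr_x[T_y=\infty].\]
By the strong Markov property $q$ satisfies the triangle inequality.

\begin{lemma}\label{l:mat}
For $\delta\in(0,1]$, at most $p^{-1/\delta}$ edges have $a(e)\ge\delta$.
\end{lemma}
\begin{proof}
Put $m$ such edges in a uniformly random order, independent of $\X$. Let $\tau_k$ be the time by which the first $k$ of them have been crossed, with $\tau_0=0$, and let $p_k:=\Pr[\tau_k<\infty]$. By symmetry $\Pr[\tau_{k-1}<\tau_k]\ge p_k/k$. This event is determined at time $\tau_{k-1}$, and given it the $k$th edge is never crossed with probability at least $\delta$. Hence $p_{k-1}\ge(1+\delta/k)p_k\ge(1+1/k)^\delta p_k$. It follows that $p\le p_m\le(m+1)^{-\delta}$.
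\end{proof}

\begin{lemma}\label{l:cycle}
Let $\delta>0$ and $K:=(9\ell)^\ell+1$. Suppose that $a(e)\le\delta$ for all edges of a cycle of length at most $\ell$. Then $\Pr_z[N(e)=0]\le K\delta$ for every edge $e$ of the cycle and both of its endpoints $z$.
\end{lemma}
\begin{proof}
The infimum defining $a(e)$ is attained at an endpoint of $e$. Orient each edge of the cycle as $e=(x,y)$ so that $\Pr_x[N(e)=0]\le\delta$. In particular $q(x,y)\le\delta$. Call $e$ \emph{$\eta$-tight} if $q(y,x)\le\eta$. It suffices to show that all edges of the cycle are $(9\ell)^\ell\delta$-tight.

\emph{Step 1. Let $\eta\ge\delta$, and let $e=(x,y)$ and $e'=(x',y')$ be distinct edges of the cycle with $q(x,x'),q(x',x)\le\eta$. Then one of them is $9\eta$-tight.}

Split the chain started at $x$ into excursions from $x$, the last of which is infinite. Let $\alpha:=\Pr_x[T_x^+=\infty]>0$. For $b\in\{e,e'\}$ let $r_b$ be the probability that an excursion crosses $b$ and returns to $x$. Let $\beta_b$ be the probability that the last excursion does not cross $b$. Then
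\[\frac{\alpha\beta_b}{\alpha+r_b}=\Pr_x[N(b)=0]\le2\eta.\]
If $z\ne x$ is an endpoint of $b$ and $\pi:=\Pr_x[T_z<T_x^+]$, then $\alpha\ge\pi q(z,x)$ and $r_b\le\pi(1-q(z,x))$. Hence $q(z,x)\le\alpha/(\alpha+r_b)$, which also holds for $z=x$. So if $\beta_e\ge1/4$ then $q(y,x)\le8\eta$. If $\beta_{e'}\ge1/4$ then $q(y',x')\le q(y',x)+\eta\le9\eta$.

Otherwise the last excursion crosses both edges with probability at least $1/2$. To do so it must begin with $e$, then visit $x'$, and never return to $x$. Thus $\alpha/2\le P(x,y)q(x',x)$. Since $\alpha\ge P(x,y)q(y,x)$, we get $q(y,x)\le2\eta$.

\emph{Step 2. If $\eta\ge\delta$ and some edges of the cycle are not $\eta$-tight, then one of those edges is $9\ell\eta$-tight.}

If they all point the same way around the cycle, then the triangle inequality along the cycle shows that each is $\ell\eta$-tight. If not, the tails of two of them coincide or are joined by an arc of $\eta$-tight edges. Step 1 then applies with $\ell\eta$ in place of $\eta$.

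Starting from $\eta=\delta$ and using Step 2 at most $\ell$ times proves the lemma.
\end{proof}

\emph{Proof of part (i):} Let $n\ge1$ and $\delta:=p/(2Kn)$. If $e$ lies on a cycle as in Lemma \ref{l:cycle}, then each crossing of $e$ is followed by another with probability at least $1-K\delta$. In that case $\E_o[N(e)]\ge p/(K\delta)=2n$. So each edge with $\E_o[N(e)]\le n$ is within distance $\ell$ of an edge $e'$ with $a(e')>\delta$. By Lemma \ref{l:mat} and the bound on the degrees there are at most $e^{Cn}$ such edges $e$, with $C$ independent of $n$. Moreover $\E_o[N(e)]\ge p$ for all $e$. Listing the edges in increasing order of $\E_o[N]$ therefore gives $\E_o[N(e_j)]\gtrsim\log(j+1)$. \qed

\subsection{A criterion for crossing all edges}
Let $(w,v)$ be an admissible pair. View each edge $e$ as a segment of length $1/w(e)$, and extend $v$ linearly to the resulting metric graph. Let $B$ be Brownian motion on this metric graph, started at $o$ (see e.g.\ \cite[\S2]{Lupu}). The successive distinct vertices which it visits form the walk on $(G,w)$. Any point can be made a vertex by subdividing its edge, which defines effective resistances between points. For an edge $e$ let $z_e$ be an endpoint at which $v$ is minimal, and set
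\[t(e):=v(z_e),\qquad\rho(e):=\frac1{w(e)}+\sup\{\Res_{x\leftrightarrow z_e}:x\text{ is a point with }v(x)=t(e)\}.\]

\begin{lemma}\label{l:cover}
If $\sum_e2^{-\omega(t(e))/(2\rho(e))}<\infty$, then the walk on $(G,w)$ crosses all edges with positive probability.
\end{lemma}
\begin{proof}
The process $v(B)$ is continuous, tends to $0$, and is a martingale while $B$ avoids $o$. By optional stopping it moves among any finite set of levels in $(0,1]$ with the gambler's ruin probabilities. So its downcrossing numbers of countably many given intervals have the same joint law as those in Lemma \ref{l:bm}.

As $\omega(t)\le t/2$, all but finitely many edges satisfy $\rho(e)\le t(e)/4$. Hence there is an event $\Omega$ of probability at least $1/2$ on which, for each such edge, $v(B)$ makes at least $\omega(t(e))/(2\rho(e))$ downcrossings of $[t(e)-2\rho(e),t(e)]$.

Fix such an edge $e$, and write $z,t,\rho$ for $z_e,t(e),\rho(e)$. Let $v(x)=t$. The symmetric Green kernel takes the value $\Res_{x\leftrightarrow\infty}$ at $(x,x)$ and the value $v(x)$ at $(o,x)$. So $\Res_{x\leftrightarrow\infty}\ge t$, and likewise $\Res_{z\leftrightarrow\infty}\ge t$. Decomposing into excursions from $x$, respectively from $z$, gives
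\[\Pr_x[T_z=\infty]\le\frac{\Res_{x\leftrightarrow z}}{\Res_{x\leftrightarrow\infty}},\qquad\Pr_z[e\text{ is never crossed}]\le\frac1{w(e)\Res_{z\leftrightarrow\infty}}.\]
Thus $\Pr_x[e\text{ is never crossed}]\le\rho/t$.

From level $t-2\rho$ the process never returns to level $t$ with probability $2\rho/t$, and in that case it stays away from $e$. Therefore, from any point of level $t$, the probability of reaching level $t-2\rho$ before crossing $e$ is at most $1/2$. By the strong Markov property,
\[\Pr_o[\Omega,\ N(e)=0]\le2^{-\omega(t)/(2\rho)}.\]
So there is a finite set of edges outside of which all edges are crossed with positive probability. With positive probability the walk first crosses that finite set and returns to $o$. The Markov property finishes the proof.
\end{proof}

\subsection{The sufficient condition}
Let $o\in L_0$, and let $\Pi_k$ be the set of edges between $L_k$ and $L_{k+1}$. Split $\Z_+$ into consecutive finite blocks, indexed by $j\ge1$. Let $A_j$ be the sum of $1/(m_k\log_2(2m_k))$ over block $j$, and put $B_j:=2^{j-2}\omega(2^{-j-1})A_j$. We take the blocks so long that $B_j\ge3$ and $2^{3-B_j}A_j\le2^{-j}$. Set $t_0:=1$ and
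\[\Delta_k=t_k-t_{k+1}:=\frac{2^{-j}}{A_jm_k\log_2(2m_k)}\qquad\text{for $k$ in block }j.\]

Inject a unit current at $o$, and send current $1/m_k$ outwards along each edge of $\Pi_k$. The net input to $L_k$ is zero and $L_k$ is connected. So there is a function $\varphi_k$ on $L_k$ whose differences, with unit weights, route this current through $L_k$. Normalize $\varphi_0(o)=0$. For small $\eta_k>0$ let $v:=t_k+\eta_k\varphi_k$ on $L_k$, and let
\[w:=\frac1{\eta_k}\ \text{ inside }L_k,\qquad w(x,y):=\frac1{m_k|v(x)-v(y)|}\ \text{ on }\Pi_k.\]
We require $\eta_k\max|\varphi_k|\le\frac14\min(\Delta_{k-1},\Delta_k)$, where $\Delta_{-1}:=1$. Then $(w,v)$ is admissible, and $1/w\le\frac32m_k\Delta_k$ on $\Pi_k$.

Let $z\in L_k$. A point $x$ with $v(x)=v(z)$ lies on an edge inside $L_k$ or on an edge of $\Pi_{k-1}\cup\Pi_k$. Along the latter $v$ has slope $1/m_{k-1}$ or $1/m_k$. Hence $\Res_{x\leftrightarrow z}\le C_k\eta_k$, where $C_k$ does not depend on the $\eta_i$. We can thus choose the $\eta_k$ so small that the edges inside $L_k$ contribute at most $2^{-k}$ to the sum in Lemma \ref{l:cover}, and that $\rho(e)\le2m_k\Delta_k$ for $e\in\Pi_k$.

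For $k$ in block $j$ and $e\in\Pi_k$ we have $t(e)\ge2^{-j-1}$. So these edges contribute at most
\[\sum_{k\text{ in block }j}m_k(2m_k)^{-B_j}\le2^{3-B_j}\sum_{k\text{ in block }j}m_k(2m_k)^{-3}\le2^{3-B_j}A_j\le2^{-j}.\]
Lemma \ref{l:cover} now gives part (ii). \qed

\subsection{Proof of Corollary \ref{c:wedge}}
The sets $L_k:=\mathcal W_f\cap\{\max(|x|,|y|)=k\}$ are connected, and $m_k\lesssim kf(k)\lesssim k^2$ for $k\ge1$. If the series diverges, then Theorem \ref{thm:4}(ii) applies.

Suppose that it converges. We use the method of random paths \cite[\S2.5]{LP}. Let $U_1,U_2$ be independent and uniform on $[0,1]$. Take a simple path in $\mathcal W_f$ from the origin to infinity which stays within bounded distance of the points $(k,U_1k,U_2f(k))$, $k\ge0$. Its expected signed crossings form a unit flow. At first coordinate $k\ge2$ this flow is carried by $O(kf(k))$ edges, and it is $O(1/(kf(k)))$ on each of them. In any ordering of the edges, at most $\sqrt k$ of these have index at most $\sqrt k$. So the energy for the weights $c(e_j)=\log(j+1)$ is
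\[\lesssim1+\sum_{k\ge2}\Big(\frac1{kf(k)\log k}+\frac{\sqrt k}{k^2}\Big)<\infty.\]
Every edge of $\mathcal W_f$ lies in a $4$-cycle, so $\mathcal W_f$ is not coverable by Theorem \ref{thm:4}(i). \qed

\section{Proof of Theorem \ref{thm:5}}\label{s:5}
Adjacent weights must now be comparable, so we cannot give the spheres very large weights. Instead the weights will oscillate in the radial direction, rising by a factor of $\log^2r$ along circular ridges at radius $r$. This requires a spacing of order only $\log\log r$ between ridges, which we can afford because $\int^\infty dr/(r\log r\log\log r)$ diverges.

\subsection{Construction of the chain}
Let $h$ be the potential kernel of SRW on $\Z^2$, normalized as in \S\ref{s:volt}. Then $h(x)=\frac1{2\pi}\log|x|+\mathrm{const}+O(|x|^{-2})$ \cite[Theorem 4.4.4]{LL}. So for a suitable $r_0>0$,
\[r(x):=r_0e^{2\pi h(x)}=|x|+O(1).\]
Let $s_1:=100$ and $s_{i+1}:=s_i+4\log\log s_i$. Let $b(s)$ be the distance from $s$ to $\{s_1,s_2,\ldots\}$. We call the midpoints $(s_i+s_{i+1})/2$ \emph{ridges}; there $e^b=\log^2s_i$. The integral of $e^{-b}$ between consecutive ridges lies in $[1,2]$. Hence the function
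\[\mu(s):=\frac{e^{-b(s)}}{2\pi s\log(s+2)}\]
has infinite integral over $[r_0,\infty)$, since $\sum_i1/(s_i\log s_i)=\infty$.

With $\omega$ from Lemma \ref{l:bm}, let $\tilde\omega(t):=\int_0^t\omega$. This function is Lipschitz, and $0<\tilde\omega(t)\le t\omega(t)$ for $t>0$. Let $F$ solve
\[F'(s)=-\tilde\omega(F(s))\mu(s),\qquad F(r_0)=1.\]
Then $F$ is positive, and it decreases to $0$ because $\int\mu=\infty$. Put
\[U(s):=\frac{\log(s+2)}{\tilde\omega(F(s))},\qquad W(s):=e^{b(s)}U(s).\]
Almost everywhere $0\le(\log U)'(s)\lesssim1/s$. Thus $U(2s)\asymp U(s)$, and $\log W$ is Lipschitz.

Define $(w,v)$ by \eqref{e:repar}, with $c\equiv1$ and $\Psi(t):=F(r_0e^{2\pi t})$. Then $v(x)=F(r(x))$ and $1/|\Psi'(t)|=W(r_0e^{2\pi t})$. By the mean value theorem, $w(x,y)=W(s)$ for some $s$ between $r(x)$ and $r(y)$. Hence $w(x,y)\asymp W(r(x))$. The walk on $(\Z^2,w)$ is therefore transient and reversible, with $\inf_{x\sim y}P(x,y)>0$.

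\subsection{Resistance along a circle}
\begin{lemma}\label{l:circle}
Fix $C_0$. If $r$ is large and $x,z\in\Z^2$ have norms in $[r-C_0,r+C_0]$, then $\Res_{x\leftrightarrow z}\lesssim1/U(r)$.
\end{lemma}
\begin{proof}
Let $n:=\lceil r/\log r\rceil$, and let $\varrho_1<\cdots<\varrho_n$ be the first $n$ ridges beyond $r+C_0$. For large $r$ we have $\varrho_n\le2r$. Let $\Theta$ be uniform on $[0,2\pi]$, and consider the following random curve. It runs radially from $x$ to the circle of radius $\varrho_1$. For $i=1,\ldots,n$ it turns through the angle $\Theta/n$ along the circle of radius $\varrho_i$, and then, if $i<n$, it runs radially to radius $\varrho_{i+1}$.

Take a simple lattice path within distance $2$ of the curve, from $x$ to the lattice point nearest to its endpoint. That endpoint is uniform on the last circle. So the expected signed crossings of the path form a unit flow from $x$ to a distribution which does not depend on $x$. Subtracting the corresponding flow from $z$, we see that it suffices to bound the energy of this flow by $O(1/U(r))$. A given edge can be near only boundedly many of the $2n$ pieces of the curve, so we may treat the pieces separately.

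The first radial piece contributes $\lesssim U(r)^{-1}\int_{|x|}^{\varrho_1}e^{-b}\lesssim1/U(r)$.

The end of the $i$th circular piece is uniform on a fixed arc of length $\asymp ir/n\asymp i\log r$. Thus the radial piece which follows passes near a given edge with probability $\lesssim1/(i\log r)$. It can pass near only $O(i\log r)$ edges per unit of radius. Its contribution is therefore
\[\lesssim\frac1{i\log r}\int_{\varrho_i}^{\varrho_{i+1}}\frac{ds}{W(s)}\lesssim\frac1{U(r)\,i\log r}.\]
The $i$th circular piece itself has length $O(\log r)$, so it passes near a given edge with probability $\lesssim1/i$. It can pass near only $O(i\log r)$ edges, all of weight $\gtrsim U(r)\log^2r$. So it too contributes $\lesssim1/(U(r)\,i\log r)$. Since $\sum_{i\le n}1/i\lesssim\log r$, the lemma follows.
\end{proof}

\emph{Proof of Theorem \ref{thm:5}:} Let $e$ be an edge with $r:=r(z_e)$ large, and let $t:=t(e)=F(r)$. Each point of level $t$ lies on an edge whose endpoints have norm $r+O(1)$ and whose weight is $\gtrsim U(r)$. By Lemma \ref{l:circle},
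\[\rho(e)\lesssim\frac1{U(r)}\le\frac{t\,\omega(t)}{\log r}.\]
Since $t\to0$ as $r\to\infty$, we get $2^{-\omega(t)/(2\rho(e))}\le r^{-3}$ for all but finitely many edges. This is summable over the edges of $\Z^2$, and Lemma \ref{l:cover} applies. \qed

\end{document}
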